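\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathscr A}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cH}{\mathscr H}
\newcommand{\cJ}{\mathscr J}
\newcommand{\cL}{\mathscr L}
\newcommand{\cR}{\mathscr R}
\newcommand{\K}{\mathsf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\LSI}{\mathrm{LSI}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Stability for the Bakry--\'Emery criterion}
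\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lower bound on the curvature which holds only in mean square implies the logarithmic Sobolev inequality up to a decomposition of the measure, with an optimal, dimension-free estimate of the cost of the decomposition. In Gauss space, the same argument gives a sharp lower bound on the remainder term of the \emph{carr\'e du champ} method, without any Poincar\'e inequality among the hypotheses.
\end{abstract}

\noindent\emph{Keywords:} logarithmic Sobolev inequality, stability, integral curvature bounds, carr\'e du champ, Fisher information, Gaussian mixtures.

\noindent\emph{2020 MSC:} Primary 39B62; Secondary 53C21, 58J35, 60E15, 94A17.

\section{Introduction}

\subsection{Main results}

Let $(M,g)$ be a complete, connected Riemannian manifold of dimension $d\ge1$, without boundary, and let $d\mu=e^{-V}d\mathrm{vol}$ be a probability measure with $V$ smooth. Its curvature is $\Ric_\mu:=\Ric+\Hess V$. A probability measure $\sigma$ on $M$ satisfies the \emph{logarithmic Sobolev inequality} $\LSI(\lambda)$ if
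\[
\int|\nabla f|^2\,d\sigma\ge\frac\lambda2\,\Ent_\sigma(f^2)\quad\forall\,f\in\cA:=\R+C_c^\infty(M)\,,
\]
where $\Ent_\sigma(f):=\int f\log\big(f/\!\int f\,d\sigma\big)\,d\sigma$. This implies the Poincar\'e inequality $\int|\nabla f|^2\,d\sigma\ge\lambda\Var_\sigma(f)$.

By the criterion of D.~Bakry and M.~\'Emery~\cite{BE}, $\mu$ satisfies $\LSI(\rho)$ if $\Ric_\mu\ge\rho>0$ at every point. We ask what is left of this criterion when the curvature condition holds up to an error which is small only on average, as measured by
\[
\K_\rho^2:=\int\big\|(\rho-\Ric_\mu)_+\big\|^2\,d\mu\,.
\]
Here $(\cdot)_+$ is the positive part of a symmetric tensor and $\|\cdot\|$ is the Hilbert--Schmidt norm. The inequality itself is lost. For the average of two standard Gaussian measures with distant centres, both $\K_1$ and the spectral gap are arbitrarily small. The same happens, with $\rho=d-1$, for two unit spheres of dimension $d\ge5$ joined by a thin neck. In these examples, $\mu$ is made of pieces which do satisfy the inequality and are cheap to separate. We prove that this is always the case.

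We write $\|\cdot\|_2$ for the norm of $\mathrm L^2(\mu)$, and $H(\cdot\,|\,\cdot)$ and $I(\cdot\,|\,\cdot)$ for the relative entropy and the relative Fisher information, so that $I(u^2\mu\,|\,\mu)=4\,\|\nabla u\|_2^2$. Let
\[
\cH:=\big\{u\in\mathrm H^1(\mu)\,:\,u\ge0\,,\ \|u\|_2=1\big\}
\]
be equipped with the topology of $\mathrm L^2(\mu)$. A \emph{decomposition} of $\mu$ is a Borel probability measure $\nu$ on $\cH$ such that $\mu=\int\sigma_u\,d\nu(u)$, where $\sigma_u:=u^2\mu$. The measures $\sigma_u$ are its \emph{components}, and its \emph{cost} is
\[
\cC(\nu):=\int I(\sigma_u\,|\,\mu)\,d\nu(u)\,.
\]
The cost vanishes only if almost every component is $\mu$ itself.

\begin{theorem}\label{Thm:Main}
Let $0<\lambda<\rho$ and assume that $\K_\rho<\infty$. There is a decomposition $\nu$ of $\mu$ such that $\nu$-almost every component satisfies $\LSI(\lambda)$ and
\begin{equation}\label{Main}
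\cC(\nu)\le\frac{\K_\rho^2}{4\,(\rho-\lambda)}\,.
\end{equation}
If $\rho/2<\lambda<\rho$, the constant in~\eqref{Main} is optimal in every dimension.
\end{theorem}

\noindent The case $\K_\rho=0$ is the Bakry--\'Emery criterion. Nothing is assumed on the dimension, the diameter or the volume of balls, and $\Ric_\mu$ need not be bounded from below.

At the price of a numerical factor, the pieces can be chosen with disjoint supports. The result then takes the form of a stability estimate in the strong norm of $\mathrm H^1(\mu)$.

\begin{theorem}\label{Thm:Disjoint}
Let $0<\lambda<\rho$ and assume that $\K_\rho<\infty$. There is an at most countable family of nonnegative functions $v_i\in\mathrm H^1(\mu)\setminus\{0\}$, with $v_i\,v_j=0$ for $i\neq j$, such that each measure $v_i^2\mu/\|v_i\|_2^2$ satisfies $\LSI(\lambda)$ and $v:=\sum_iv_i$ satisfies
\begin{equation}\label{Disjoint}
\frac1\rho\,\|\nabla v\|_2^2+\|v-1\|_2^2\le4\cdot10^4\,\frac{\K_\rho^2}{(\rho-\lambda)^2}\,.
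\end{equation}
\end{theorem}

\noindent The power of $\K_\rho$ in~\eqref{Disjoint} is optimal. We have not tried to optimize the numerical factor.

Our last result concerns Gauss space. Let $\gamma_b$ be the Gaussian measure on $\R^d$ with mean $b$ and identity covariance, and let $\gamma:=\gamma_0$. In the \emph{carr\'e du champ} method, the deficit in the Gaussian logarithmic Sobolev inequality is obtained by integrating the remainder term
\[
\cR[h]:=\int_{\R^d}\|\Hess P\|^2\,h\,d\gamma\,,\quad P:=-\log h\,,
\]
along the Ornstein--Uhlenbeck flow. The improved inequalities of M.~Fathi, E.~Indrei and M.~Ledoux~\cite{FIL} and of G.~Brigati, J.~Dolbeault and N.~Simonov~\cite{BDS} rest on the estimate $\cR[h]\ge\lambda\,I(h\gamma\,|\,\gamma_b)$, which holds if $h\gamma$ has barycentre $b$ and satisfies a Poincar\'e inequality with constant $\lambda$. The tail condition of~\cite{BDS} is there to ensure that the flow creates such an inequality. After a decomposition, neither hypothesis is needed.

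\begin{theorem}\label{Thm:Gauss}
Let $\mu=h\,\gamma$ be a probability measure on $\R^d$ with a finite second moment, with $h$ smooth and positive and $\cR[h]<\infty$. There is a decomposition $\nu$ of $\mu$ such that $\nu$-almost every component satisfies $\LSI(1)$ and
\begin{equation}\label{Second}
\int_{\R^d}\|\Hess\log h\|^2\,d\mu\ \ge\ \int I\big(\sigma_u\,|\,\gamma_{b(u)}\big)\,d\nu(u)\ \ge\ 4\,\inf_\pi H(\mu\,|\,\pi*\gamma)\,.
\end{equation}
Here $b(u)$ is the barycentre of $\sigma_u$ and $\pi$ ranges over the probability measures on $\R^d$. The constant $4$ between the two extreme terms is optimal in every dimension.
\end{theorem}

\noindent Inequality~\eqref{Second} is a logarithmic Sobolev inequality of second order. The gradient of $\log h$ controls the entropy relative to $\gamma$, and its Hessian controls the entropy relative to Gaussian mixtures.

\medskip The idea of the proof is to apply the \emph{carr\'e du champ} method to all the components of a decomposition at once. Among partitions of unity, we minimize the cost minus $2\lambda$ times the entropy. At a minimum, no component can be split at a profit, and this forces each one to satisfy $\LSI(\lambda)$. The heat flow of $\mu$ preserves partitions of unity, so it cannot decrease the functional either. Along this flow, the Hessian term, which is usually discarded, dominates the square of the Fisher matrix of the partition. This absorbs the curvature error and bounds the cost.

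\medskip After a review of earlier work, Section~\ref{Sec:Prelim} gives the examples which show optimality, followed by the basic estimates on partitions of unity. Theorem~\ref{Thm:Main} is proved in Section~\ref{Sec:Proof} and Theorem~\ref{Thm:Gauss} in Section~\ref{Sec:Gauss}. Section~\ref{Sec:Disjoint} contains the proof of Theorem~\ref{Thm:Disjoint} and two consequences, one of which reaches the constant of the round sphere on closed manifolds.

\subsection{A short review of earlier work}

We refer to~\cite{BGL} for the Bakry--\'Emery theory. Integral bounds on the Ricci curvature were studied by S.~Gallot~\cite{Gallot} and by P.~Petersen and G.~Wei~\cite{PW}. E.~Aubry~\cite{Aubry} extended the theorems of Myers and Lichnerowicz to the case of an error which is small in $\mathrm L^p$ with $p>d/2$, and showed that this fails for $p=d/2$ if $d\ge3$. See~\cite{RST} for recent sharp eigenvalue bounds with $p>d/2$, and~\cite{CR,CFG} for Kato, spectral and variable curvature conditions. All these hypotheses are strong enough to give a spectral gap for the whole space, so they exclude the two examples above. Here $p=2$ in every dimension, and necks are allowed. Weak Poincar\'e inequalities are derived in~\cite{HMRW} from estimates which hold with high probability. In the theory of multimodal sampling, being a mixture of measures which satisfy a logarithmic Sobolev inequality is a standard assumption, see~\cite{KLV}, and Theorem~\ref{Thm:Main} gives a local criterion for it. The stability results of~\cite{CF,KP} address a different question: the pointwise curvature bound is kept and near equality is analysed.

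For the deficit in the Gaussian inequality, a dimension-free stability estimate in $\mathrm L^2$ is proved in~\cite{DEFFL}, and its optimal constant is studied in~\cite{DS}. Estimates in stronger distances require extra hypotheses, as in~\cite{FIL,BDS}; see~\cite{BDS} for more references. R.~Eldan, J.~Lehec and Y.~Shenfeld~\cite{ELS} proposed to measure stability by the distance to Gaussian mixtures, and bounded the deficit from below by a multiple of $\inf_\pi\mathrm W_2^3(\mu,\pi*\gamma)/\sqrt d$. Such results do not give lower bounds on $\cR$: for $\mu=\frac12(\gamma_a+\gamma_{-a})$ with $|a|\to\infty$, the remainder $\cR$ tends to $0$ and the deficit does not.

Several ideas used below have antecedents. Cutting until no profitable cut remains is the principle of expander decompositions~\cite{KVV} and of T.~Austin's decomposition of a measure into concentrated pieces~\cite{Austin}. Theorem~\ref{Thm:Disjoint} is analogous to G.~Kun's theorem~\cite{Kun} on sofic approximations of groups with property~(T). Optimizing an information functional over all decompositions amounts to taking its convex envelope, as in the work of Y.~Geng and C.~Nair~\cite{GN}. Lemma~\ref{Lem:Prune} is a form of the ground state transformation for minimizers of logarithmic Sobolev functionals, whose study goes back to O.~Rothaus~\cite{Rothaus}. The new ingredient is the use of the heat flow as a variation of an optimal decomposition.

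\section{Examples, partitions of unity and the \emph{carr\'e du champ} method}\label{Sec:Prelim}

\subsection{Three examples and the optimality statements}\label{Sec:Examples}

For a measure $\sigma$ on $\R^d$, let $J(\sigma)$ be its Fisher information with respect to Lebesgue's measure. The variance of a vector is the sum of the variances of its coordinates.

\smallskip\noindent\emph{Optimality in Theorem~\ref{Thm:Main}.} Let $\kappa:=2\lambda-\rho>0$ and let $\mu$ be the centred Gaussian measure with covariance $\kappa^{-1}\mathrm{Id}$. Then $\K_\rho^2=4\,d\,(\rho-\lambda)^2$. For any decomposition of finite cost we have $\int\nabla(u^2)\,d\nu=0$, so that expanding a square gives $\cC(\nu)=\int J(\sigma_u)\,d\nu-J(\mu)$. If $\sigma$ satisfies $\LSI(\lambda)$, then $\Var_\sigma(x)\le d/\lambda$, and $J(\sigma)\ge d\,\lambda$ by the Cram\'er--Rao inequality. Hence $\cC(\nu)\ge d\,(\lambda-\kappa)=d\,(\rho-\lambda)$, which is the right-hand side of~\eqref{Main}.

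\smallskip\noindent\emph{Optimality in Theorem~\ref{Thm:Disjoint}.} Fix $0<\lambda<\rho=1$ and let $\mu=\frac12(\gamma_a+\gamma_{-a})$ on $\R$, with $a\to+\infty$. We have $V''=1-a^2/\cosh^2(ax)$, so that $\K_1^2=O(a^3e^{-a^2/2})$. Let $v$ be as in Theorem~\ref{Thm:Disjoint}. If $|v-1|\le1/2$ on $[-a-1,a+1]$, then by continuity $v$ coincides there with a single $v_i$. The corresponding measure has a variance at least of order $a^2$, which contradicts $\LSI(\lambda)$. So $|v-1|>1/2$ somewhere in this interval, and Sobolev's embedding on an interval of length one bounds the left-hand side of~\eqref{Disjoint} from below by a multiple of $e^{-a^2/2}$. Thus $\K_1^2$ cannot be replaced by a higher power.

\smallskip\noindent\emph{Optimality in Theorem~\ref{Thm:Gauss}.} Let $\mu$ be the centred Gaussian measure with covariance $s\,\mathrm{Id}$, $s<1$. Then $\cR[h]=d\,(1/s-1)^2$. By Jensen's inequality, for any $\pi$,
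\[
H(\mu\,|\,\pi*\gamma)\ge H(\mu\,|\,\gamma)-\log\iint e^{a\cdot x-|a|^2/2}\,d\mu(x)\,d\pi(a)\ge H(\mu\,|\,\gamma)=\frac d2\,(s-1-\log s)\,.
\]
The ratio of the two extreme terms of~\eqref{Second} therefore tends to $1$ as $s\to1$.

\subsection{A splitting criterion}

From now on, $0<\lambda<\rho$ are fixed and $\K:=\K_\rho$ is finite. For a probability measure $\sigma$ and a smooth function $f$ with values in a compact subset of $(0,1)$, define the \emph{gain}
\[
\cG(\sigma,f):=2\,\lambda\,\big(\Ent_\sigma(f)+\Ent_\sigma(1-f)\big)-\int\frac{|\nabla f|^2}{f\,(1-f)}\,d\sigma\,.
\]

\begin{lemma}\label{Lem:Criterion}
If $\cG(\sigma,f)\le0$ for every $f\in\cA$ with values in $(0,1)$, then $\sigma$ satisfies $\LSI(\lambda)$.
\end{lemma}

\begin{proof}
Let $\varphi\in\cA$ be positive. Take $f=s\,\varphi$, drop the nonnegative term $\Ent_\sigma(1-f)$, divide by $s$ and let $s\to0$. This gives $2\lambda\Ent_\sigma(\varphi)\le\int|\nabla\varphi|^2/\varphi\,d\sigma$. It remains to take $\varphi=\psi^2+\varepsilon$ with $\psi\in\cA$, and to let $\varepsilon\to0$.
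\end{proof}

\subsection{A functional on partitions of unity}

A \emph{partition} is a finite family $p=(p_i)$ of smooth functions of $\mathrm H^1(\mu)$ such that $\inf p_i>0$ and $\sum_ip_i=1$. We set
\[
q_i:=\log p_i\,,\quad m_i:=\int p_i\,d\mu\,,\quad u_i:=\sqrt{p_i/m_i}\,,\quad\sigma_i:=u_i^2\,\mu\,,
\]
so that $\sum_im_i\,\delta_{u_i}$ is a decomposition of $\mu$. At each point of $M$, let
\[
G:=\sum_ip_i\,\nabla q_i\otimes\nabla q_i\,,\quad e:=\tr G\,,\quad S:=\sum_ip_i\,\|\Hess q_i\|^2\,,\quad D:=S+(\Ric_\mu-\lambda):G\,,
\]
where the colon is the Hilbert--Schmidt scalar product. The cost of the partition is $\cC[p]=\int e\,d\mu$. Differentiating $\sum_ip_i=1$ twice and then using Jensen's inequality, we get
\begin{equation}\label{Bartlett}
\sum_ip_i\Hess q_i=-\,G\quad\mbox{and}\quad S\ge\|G\|^2\,.
\end{equation}
Let $N:=(\rho-\Ric_\mu)_+$. Since $G\ge0$, it follows that $D\ge S-\|N\|\sqrt S+(\rho-\lambda)\,e$, and therefore
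\begin{equation}\label{Pointwise}
D\ge(\rho-\lambda)\,e-\frac14\,\|N\|^2\quad\mbox{and}\quad S\le2\,D+\|N\|^2\,.
\end{equation}
In particular, $\cD[p]:=\int D\,d\mu$ is well defined in $(-\infty,+\infty]$ and
\begin{equation}\label{Coercive}
\cD[p]\ge(\rho-\lambda)\,\cC[p]-\frac14\,\K^2\,.
\end{equation}

On a noncompact manifold, the entropy of a partition can be arbitrarily large at bounded cost, so we truncate it. For an integer $k\ge1$, let $\Phi_k$ be the convex $C^2$ function on $(0,\infty)$ such that $\Phi_k(t)=t\log t$ for $t\le k$ and $\Phi_k''(t)=k/t^2$ for $t\ge k$. Then $\Phi_k''(t)\le1/t$ and $\Phi_k(t)\le(2+\log k)\,t$. Define
\[
\cE_k[p]:=\sum_im_i\int\Phi_k(u_i^2)\,d\mu\quad\mbox{and}\quad\cF_k[p]:=\cC[p]-2\,\lambda\,\cE_k[p]\,.
\]
Since $\cE_k\le2+\log k$, the infimum of $\cF_k$ over all partitions is finite.

For $0<\beta<1/2$, we call a function \emph{$\beta$-admissible} if it is smooth, belongs to $\mathrm H^1(\mu)$ and takes its values in $[\beta,1-\beta]$.

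\begin{lemma}\label{Lem:Split}
For any partition $p$ and any $\beta$-admissible functions $f_i$,
\[
\sum_im_i\,\cG(\sigma_i,f_i)\le\cF_k[p]-\inf\cF_k+2\,\lambda\,\log(1/\beta)\sum_im_i\,\sigma_i\big(u_i^2>\beta\,k\big)\,.
\]
\end{lemma}

\begin{proof}
Replace each $p_i$ by the two functions $p_i\,f_i$ and $p_i\,(1-f_i)$. This gives a new partition, whose cost is
\[
\cC[p]+\sum_im_i\int\frac{|\nabla f_i|^2}{f_i\,(1-f_i)}\,d\sigma_i\,.
\]
With $\bar f_i:=\int f_i\,d\sigma_i$, the index $i$ contributes to the increase of $\cE_k$ the quantity
\[
m_i\int\left[\bar f_i\,\Phi_k\Big(u_i^2\,\frac{f_i}{\bar f_i}\Big)+(1-\bar f_i)\,\Phi_k\Big(u_i^2\,\frac{1-f_i}{1-\bar f_i}\Big)-\Phi_k(u_i^2)\right]d\mu\,.
\]
The integrand is nonnegative by convexity. Where $u_i^2\le\beta k$, it equals $u_i^2\,\ell_i$ with
\[
\ell_i:=f_i\log\frac{f_i}{\bar f_i}+(1-f_i)\log\frac{1-f_i}{1-\bar f_i}\le\log\frac1\beta\,.
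\]
Moreover, $\int\ell_i\,d\sigma_i=\Ent_{\sigma_i}(f_i)+\Ent_{\sigma_i}(1-f_i)$. The claim follows because the value of $\cF_k$ at the new partition is at least $\inf\cF_k$.
\end{proof}

\subsection{The heat flow of a partition}

Let $\cL:=\Delta-\nabla V\cdot\nabla$. As $M$ is complete, $C_c^\infty(M)$ is dense in $\mathrm H^1(\mu)$. The semigroup $e^{t\cL}$ preserves positivity, constants and integrals, is strongly continuous on $\mathrm H^1(\mu)$, and gives smooth solutions on $(0,\infty)\times M$: see~\cite{BGL}. If $p$ is a partition, so is $p(t):=(e^{t\cL}p_i)_i$, with the same masses $m_i$ and the same lower bound $\alpha:=\min_i\inf p_i$. The functions $t\mapsto\cC[p(t)]$ and $t\mapsto\cE_k[p(t)]$ are continuous on $[0,\infty)$.

\begin{lemma}\label{Lem:Flow}
For any partition $p$ and any $t>0$,
\[
\cF_k[p(t)]+2\int_0^t\cD[p(\tau)]\,d\tau\le\cF_k[p]\,.
\]
\end{lemma}

\begin{proof}
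An integration by parts gives
\begin{equation}\label{EntropyFlow}
\frac d{dt}\cE_k[p(t)]=-\sum_i\int\Phi_k''\Big(\frac{p_i}{m_i}\Big)\,\frac{|\nabla p_i|^2}{m_i}\,d\mu\ge-\,\cC[p(t)]\,.
\end{equation}
By Bochner's formula,
\[
(\partial_t-\cL)\,\frac{|\nabla p_i|^2}{p_i}=-\,2\,p_i\,\big(\|\Hess q_i\|^2+\Ric_\mu(\nabla q_i,\nabla q_i)\big)\,,
\]
so that $(\partial_t-\cL)\,e=-\,2\,(D+\lambda\,e)$. To integrate this identity on a noncompact manifold, we first estimate
\[
\nabla e=\sum_ip_i\,\big(2\Hess q_i\,\nabla q_i+|\nabla q_i|^2\,\nabla q_i\big)\,.
\]
We have $|\nabla q_i|^2\le e/\alpha$, and $e\le\sqrt d\,\|G\|\le\sqrt{d\,S}$ by~\eqref{Bartlett}. Hence $|\nabla e|\le c\,\sqrt{S\,e}$ with $c:=2+\sqrt{d/\alpha}$.

Fix $o\in M$ and let $w_j:=\min\{1,(2-\mathrm{dist}(\cdot,o)/j)_+\}$. This function has compact support, $|\nabla w_j|\le1/j$, and $w_j$ increases to $1$. For $0<s<t$, with double integrals taken over $(s,t)\times M$,
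\begin{align*}
\Big[\int w_j^2\,e\,d\mu\Big]_s^t+2\iint w_j^2\,(D+\lambda\,e)&=-\,2\iint w_j\,\nabla w_j\cdot\nabla e\\
&\le\frac cj\iint\big(w_j^2\,S+e\big)\le\frac cj\iint\big(2\,w_j^2\,D+\|N\|^2+e\big)\,,
\end{align*}
by~\eqref{Pointwise}. All these integrals are finite. Move the term containing $D$ to the left and let $j\to\infty$. Monotone convergence applies because $D+\frac14\|N\|^2\ge0$, and gives
\[
\cC[p(t)]-\cC[p(s)]+2\int_s^t\big(\cD[p(\tau)]+\lambda\,\cC[p(\tau)]\big)\,d\tau\le0\,.
\]
We conclude by combining this with~\eqref{EntropyFlow} and letting $s\to0$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:Proof}

The proof has three steps:
\begin{enumerate}
\item a short run of the heat flow turns an almost minimizer of $\cF_k$ into one which is also almost stationary,
\item by~\eqref{Coercive}, these partitions have bounded cost, and they converge to a decomposition,
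\item by Lemmas~\ref{Lem:Criterion} and~\ref{Lem:Split}, the components of the limit satisfy $\LSI(\lambda)$.
\end{enumerate}

\subsection{Almost stationary partitions and their limit}

\begin{proposition}\label{Prop:Sequence}
There are partitions $p^k$, with masses $m_i^k$, components $\sigma_i^k$ and associated decompositions $\nu_k$, with the following properties.
\begin{enumerate}
\item[\rm(i)] $\cD[p^k]\le1/k$.
\item[\rm(ii)] A subsequence of $(\nu_k)$ converges weakly to a decomposition $\nu$, and $\cC(\nu)\le\limsup_k\cC[p^k]$.
\item[\rm(iii)] For each $\beta\in(0,1/2)$ there is a sequence $\varepsilon_k(\beta)\to0$ such that $\sum_im_i^k\,\cG(\sigma_i^k,f_i)\le\varepsilon_k(\beta)$ for all $\beta$-admissible functions $f_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $p$ with $\cF_k[p]\le\inf\cF_k+k^{-2}$. By Lemma~\ref{Lem:Flow}, $2\int_0^{1/k}\cD[p(\tau)]\,d\tau\le k^{-2}$. So there is $t\in(0,1/k]$ such that $p^k:=p(t)$ satisfies~(i). By~\eqref{Coercive} and Lemma~\ref{Lem:Flow} again,
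\begin{equation}\label{Bounds}
(\rho-\lambda)\,\cC[p^k]\le\frac{\K^2}4+\frac1k\quad\mbox{and}\quad\cF_k[p^k]-\inf\cF_k\le\frac1{k^2}+\frac{\K^2}{2\,k}\,.
\end{equation}

Take compact sets $B_j\subset M$ with $\mu(M\setminus B_j)\le4^{-j}$, and let
\[
\Theta(u):=\|\nabla u\|_2^2+\sum_{j\ge1}2^j\int_{M\setminus B_j}u^2\,d\mu\,.
\]
The sublevel sets of $\Theta$ in $\cH$ are compact in $\mathrm L^2(\mu)$ by Rellich's theorem, and $\int\Theta\,d\nu_k\le\frac14\,\cC[p^k]+1$ is bounded. Thus $(\nu_k)$ is tight, and a subsequence converges weakly to a probability measure $\nu$ on $\cH$. For bounded $\varphi$, the map $u\mapsto\int\varphi\,u^2\,d\mu$ is bounded and continuous on $\cH$, so $\nu$ is a decomposition of $\mu$. The lower semicontinuity of $u\mapsto\|\nabla u\|_2^2$ completes the proof of~(ii).

When $u$ ranges over a compact subset of $\mathrm L^2(\mu)$, the functions $u^2$ are uniformly integrable. By tightness, $\int\sigma_u(u^2>\beta k)\,d\nu_k(u)\to0$. Property~(iii) now follows from Lemma~\ref{Lem:Split} and~\eqref{Bounds}.
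\end{proof}

\subsection{End of the proof}\label{Sec:End}

By~(ii) and~\eqref{Bounds}, the decomposition $\nu$ satisfies~\eqref{Main}. Let $f\in\cA$ take its values in $(0,1)$. It is $\beta$-admissible for some $\beta$. Apply~(iii) with $f_i=f$ if $\cG(\sigma_i^k,f)>0$, and with $f_i=1/2$ otherwise. We obtain
\[
\int\cG(\sigma_u,f)_+\,d\nu_k(u)\le\varepsilon_k(\beta)\,.
\]
The integrand is a bounded continuous function of $u\in\cH$, so $\cG(\sigma_u,f)\le0$ for $\nu$-almost every $u$. Since $\cA$ is separable for the norm $\|f\|_\infty+\|\nabla f\|_\infty$, the exceptional set can be chosen independent of $f$. By Lemma~\ref{Lem:Criterion}, almost every component satisfies $\LSI(\lambda)$. Optimality was shown in Section~\ref{Sec:Examples}.\qed

\section{The remainder term in Gauss space}\label{Sec:Gauss}

\subsection{Proof of Theorem~\ref{Thm:Gauss}}

We use the following case of~\cite[Theorem~1]{FIL}: \emph{if an absolutely continuous probability measure $\sigma$ on $\R^d$, with barycentre $b$, satisfies the Poincar\'e inequality with constant $1$, then}
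\begin{equation}\label{FIL}
I(\sigma\,|\,\gamma_b)\ge4\,H(\sigma\,|\,\gamma_b)\,.
\end{equation}
Here $\Ric_\mu=\mathrm{Id}+\Hess P$, so $\K_2$ is finite. Take $p^k$ and $\nu$ from Proposition~\ref{Prop:Sequence} with $\lambda=1$ and $\rho=2$. By Section~\ref{Sec:End}, almost every component of $\nu$ satisfies $\LSI(1)$. The second inequality in~\eqref{Second} follows from~\eqref{FIL} and the joint convexity of $H$, by taking for $\pi$ the law of $b(u)$ under $\nu$. We now prove the first one. We omit the superscript $k$ and write $\sigma_i=h_i\,\gamma$, with $P_i:=-\log h_i=P-q_i+\log m_i$.

\smallskip\noindent\emph{Step 1: the decomposition does not increase $\cR$.} We have $D=S+\Hess P:G$. By~\eqref{Bartlett},
\[
\sum_ip_i\,\|\Hess P_i\|^2=\|\Hess P\|^2+2\Hess P:G+S=\|\Hess P\|^2+2\,D-S\,.
\]
Integrating and using~(i), we get
\begin{equation}\label{Pythagoras}
\sum_im_i\,\cR[h_i]\le\cR[h]+\frac2k\,.
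\end{equation}

\smallskip\noindent\emph{Step 2: uniform integrability.} Let $\sigma=e^{-W}dx$ be a probability measure with $W$ smooth, and let $X_j:=\|w_j\nabla W\|_{\mathrm L^4(\sigma)}$, with $w_j$ as in Lemma~\ref{Lem:Flow}. Then
\[
X_j^4=\int\mathrm{div}\big(w_j^4\,|\nabla W|^2\,\nabla W\big)\,d\sigma\le(\sqrt d+2)\,\|\Hess W\|_{\mathrm L^2(\sigma)}\,X_j^2+\frac4j\,X_j^3\,.
\]
Letting $j\to\infty$ gives $\int|\nabla W|^4\,d\sigma\le(\sqrt d+2)^2\int\|\Hess W\|^2\,d\sigma$. Applied to each $\sigma_i$ and combined with~\eqref{Pythagoras}, this shows that $\sum_im_i\int|x+\nabla P_i|^4\,d\sigma_i$ is bounded uniformly in $k$. Since $\sum_im_i\,\sigma_i=\mu$ has a finite second moment, it follows that
\begin{equation}\label{UI}
\lim_{L\to\infty}\,\sup_k\,\sum_im_i\int_{|\nabla P_i|>L/2}|\nabla P_i|^2\,d\sigma_i=0\,.
\end{equation}

\smallskip\noindent\emph{Step 3: splitting along $\nabla P_i$.} Let $T:\R\to[-L,L]$ be smooth, with $0\le T'\le1$ and $T(t)=t$ for $|t|\le L/2$. Fix a coordinate $n$ and $0<s\le1/(4L)$. The functions $f_i:=\frac12+s\,T(\partial_nP_i)$ are $\frac14$-admissible, by~\eqref{Pythagoras} and because $\inf p_i>0$. Pinsker's inequality gives $\Ent_\sigma(f)+\Ent_\sigma(1-f)\ge2\Var_\sigma(f)$, so that
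\[
\cG(\sigma_i,f_i)\ge4\,s^2\left(\Var_{\sigma_i}\big(T(\partial_nP_i)\big)-\frac1{1-4\,s^2L^2}\int|\nabla\partial_nP_i|^2\,d\sigma_i\right).
\]
We use~(iii), sum over $n$ and apply~\eqref{Pythagoras}:
\[
\sum_{i,n}m_i\Var_{\sigma_i}\big(T(\partial_nP_i)\big)\le\frac{\cR[h]+2/k}{1-4\,s^2L^2}+\frac{d\,\varepsilon_k(1/4)}{4\,s^2}\,.
\]
Let $k\to\infty$, then $s\to0$, then $L\to\infty$. By~\eqref{UI}, we obtain
\begin{equation}\label{Variance}
\limsup_{k\to\infty}\,\sum_im_i\Var_{\sigma_i}(\nabla P_i)\le\cR[h]\,.
\end{equation}

\smallskip\noindent\emph{Step 4: passage to the limit.} If $\sigma$ has a finite second moment, then $I(\sigma\,|\,\gamma_b)=J(\sigma)+\int|x-b|^2\,d\sigma-2\,d$. The minimum in $b$ is reached at the barycentre and equals $J(\sigma)+\frac12\iint|x-y|^2\,d\sigma\,d\sigma-2\,d$, which is a nonnegative, weakly lower semicontinuous function of $\sigma$. For $\sigma=\sigma_i$, this minimum is $\min_b\int|\nabla P_i+b|^2\,d\sigma_i=\Var_{\sigma_i}(\nabla P_i)$. The first inequality in~\eqref{Second} therefore follows from~\eqref{Variance} and~(ii).\qed

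\subsection{Concavity of the entropy power}

Let $f(t,\cdot)$ be a probability density with a finite second moment which solves $\partial_tf=\Delta f$ on $\R^d$, and let $\mathsf N(t):=\exp\big(-\frac2d\int f\log f\,dx\big)$. Costa's theorem states that $\mathsf N$ is concave. Consider a time $t>0$ at which $J(f)=d$, which can be arranged by scaling. The computation of~\cite{Villani} gives $\mathsf N''=-\frac4d\,\mathsf N\,\cR[h]$, where $h\,d\gamma=f\,dx$. Theorem~\ref{Thm:Gauss} thus yields the stability estimate
\[
-\,\mathsf N''(t)\ge\frac{16}d\,\mathsf N(t)\,\inf_\pi H\big(f(t,\cdot)\,dx\,|\,\pi*\gamma\big)\,.
\]

\section{Disjoint supports and closed manifolds}\label{Sec:Disjoint}

In this section we set
\[
\lambda_1:=\frac{\lambda+\rho}2\quad\mbox{and}\quad\theta:=\frac12\Big(1-\frac\lambda{\lambda_1}\Big)\,,\quad\mbox{so that}\quad\frac{\rho-\lambda}{4\,\rho}\le\theta\le\frac12\,.
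\]

\subsection{Cutting off one component}

We say that $\chi\in\mathrm H^1(\mu)$ is \emph{$\sigma$-regular} if there are $\chi_n\in\cA$ such that $\chi_n\to\chi$ and $\nabla\chi_n\to\nabla\chi$ in $\mathrm L^2(\sigma)$. The logarithmic Sobolev and Poincar\'e inequalities for $\sigma$ then extend to $\chi\,\psi$ for all $\psi\in\cA$.

\begin{lemma}\label{Lem:Prune}
Let $u\in\cH$ be such that $\sigma=u^2\mu$ satisfies $\LSI(\lambda_1)$. Let $\chi$ be $\sigma$-regular, with $0\le\chi\le1$ and $\int\chi^2\,d\sigma\ge1/2$. There is $y\in\cH$, vanishing where $\chi=0$, such that $y^2\mu$ satisfies $\LSI(\lambda)$ and
\[
\|\nabla y\|_2^2+\frac\rho4\,\|y-u\|_2^2\le\frac4\theta\left(\|\nabla u\|_2^2+\int|\nabla\chi|^2\,d\sigma\right).
\]
\end{lemma}

\begin{proof}
On the set of functions $w=\chi\,\psi$, with $\psi\in\cA$ positive and $\int w^2\,d\sigma=1$, consider
\[
\cJ(w):=\theta\,\|\nabla(w\,u)\|_2^2+(1-\theta)\int|\nabla w|^2\,d\sigma-\frac\lambda2\,\Ent_\sigma(w^2)\,.
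\]
Using $\LSI(\lambda_1)$ for the first inequality and a constant $\psi$ for the second, we find
\begin{equation}\label{JBounds}
\cJ(w)\ge\theta\left(\|\nabla(w\,u)\|_2^2+\int|\nabla w|^2\,d\sigma\right)\quad\mbox{and}\quad\inf\cJ\le4\left(\|\nabla u\|_2^2+\int|\nabla\chi|^2\,d\sigma\right).
\end{equation}
Let $(w_n)$ be a minimizing sequence. The functions $w_n\,u$ are bounded in $\mathrm H^1(\mu)$. The measures $w_n^2\,\sigma$ are tight because $\Ent_\sigma(w_n^2)$ is bounded. Along a subsequence, $w_n\,u$ therefore converges in $\mathrm L^2(\mu)$ to some $y\in\cH$, which vanishes where $\chi=0$. The estimate on $y$ follows from~\eqref{JBounds} and
\[
\|w_n\,u-u\|_2^2=\int(w_n-1)^2\,d\sigma\le2\Var_\sigma(w_n)\le\frac4\rho\int|\nabla w_n|^2\,d\sigma\,.
\]
Finally, let $f\in\cA$ take its values in $(0,1)$ and let $\bar f:=\int f\,w_n^2\,d\sigma$. A direct computation gives
\[
\bar f\,\cJ\Big(w_n\sqrt{f/\bar f}\,\Big)+(1-\bar f)\,\cJ\Big(w_n\sqrt{(1-f)/(1-\bar f)}\,\Big)=\cJ(w_n)-\frac14\,\cG(w_n^2\,\sigma,f)\,.
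\]
The left-hand side is at least $\inf\cJ$. Letting $n\to\infty$, we get $\cG(y^2\mu,f)\le0$, and Lemma~\ref{Lem:Criterion} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Disjoint}}

Let $\nu$ be given by Theorem~\ref{Thm:Main} with $\lambda_1$ in place of $\lambda$. Its cost $c$ is at most $\K^2/(2\,(\rho-\lambda))$. Any given $\chi\in\mathrm H^1(\mu)$ is $\sigma_u$-regular for $\nu$-almost every $u$. Indeed, it suffices to choose $\chi_n\in\cA$ with $\sum_n\|\chi_n-\chi\|_{\mathrm H^1(\mu)}^2<\infty$ and to use $\mu=\int\sigma_u\,d\nu$.

Choose a jointly measurable version of $(u,x)\mapsto u(x)$, and let $U(x)\in\mathrm L^2(\nu)$ be the function $u\mapsto u(x)$. We write $|\cdot|$ for the norm of the separable space $\mathrm L^2(\nu)$. Then $|U|=1$ outside a null set, which we discard, and $\int|\nabla U|^2\,d\mu=c/4$.

\smallskip\noindent\emph{Step 1: the values of $U$ form separated clusters.} Draw $u$ according to $\nu$, and then two independent points $X$ and $Y$ according to $\sigma_u$. Both have law $\mu$. The Poincar\'e inequality for $\sigma_u$, applied to the coordinates of $U$ in an orthonormal basis, gives
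\[
\mathbb E\,|U(X)-U(Y)|^2\le\frac c{2\,\lambda_1}\le\eta:=\frac c\rho\,.
\]
The law of $Y$ given $X=x$ is $k_x:=\int u(x)^2\,\sigma_u\,d\nu(u)$. Let $r(x)^2:=\int|U(x)-U(y)|^2\,dk_x(y)$, so that $\int r^2\,d\mu\le\eta$. The total variation distance between $k_x$ and $k_{x'}$ is at most
\[
\frac12\int\big|u(x)^2-u(x')^2\big|\,d\nu(u)\le|U(x)-U(x')|\,.
\]
If $|U(x)-U(x')|\le3/4$, the measure $\min(k_x,k_{x'})$ thus has mass at least $1/4$. By the triangle inequality in $\mathrm L^2$ of this measure,
\begin{equation}\label{Dichotomy}
|U(x)-U(x')|\le\tfrac34\quad\Longrightarrow\quad|U(x)-U(x')|\le2\,\big(r(x)+r(x')\big)\,.
\end{equation}
The set $B:=\{r>1/16\}$ satisfies $\mu(B)\le256\,\eta$. For $x,x'\notin B$, the distance $|U(x)-U(x')|$ is either at most $1/4$ or larger than $3/4$. The first alternative defines an equivalence relation on $M\setminus B$, with at most countably many classes by separability. Let $E_i$ be the classes of positive measure, let $m_i:=\mu(E_i)$, and add the other classes to $B$.

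Pick $x_i\in E_i$ with $m_i\,r(x_i)^2\le\int_{E_i}r^2\,d\mu$. By~\eqref{Dichotomy} and Markov's inequality,
\begin{equation}\label{Clusters}
\sum_i\int_{E_i}|U-U(x_i)|^2\,d\mu\le16\,\eta\quad\mbox{and}\quad\sum_i\mathbb P(X\in E_i,\,Y\notin E_i)\le\mu(B)+\frac{16}9\,\eta\le258\,\eta\,.
\end{equation}
Let $\chi_i:=\min\big\{1,(3-8\,|U-U(x_i)|)_+\big\}$. Then $\chi_i=1$ on $E_i$, the sets $\{\chi_i>0\}$ are disjoint, and $\sum_i|\nabla\chi_i|^2\le64\,|\nabla U|^2$.

\smallskip\noindent\emph{Step 2: choice of one component in each cluster.} Let $t_i(u):=\big\|u-m_i^{-1/2}\,\one_{E_i}\big\|_2^2$. For two nonnegative unit vectors, the squared distance between them is at most twice the squared distance from one to the line spanned by the other. Hence
\[
\sigma_u(M\setminus E_i)\le t_i(u)\le2\,\sigma_u(M\setminus E_i)+2\int_{E_i}\big(u-u(x_i)\big)^2\,d\mu\,.
\]
The measures $d\omega_i(u):=\sigma_u(E_i)\,d\nu(u)$ have masses $m_i$, and $\sum_i\omega_i\le\nu$. By~\eqref{Clusters}, $\sum_i\int t_i\,d\omega_i\le548\,\eta$. With
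\[
Z_i(u):=\rho\,t_i(u)+\|\nabla u\|_2^2+\int|\nabla\chi_i|^2\,d\sigma_u\,,
\]
we get $\sum_i\int Z_i\,d\omega_i\le(548+\frac14+16)\,c\le565\,c$. For each $i$, choose $u_i$ such that $\sigma_{u_i}$ satisfies $\LSI(\lambda_1)$, $\chi_i$ is $\sigma_{u_i}$-regular and $m_i\,Z_i(u_i)\le\int Z_i\,d\omega_i$.

\smallskip\noindent\emph{Step 3: cutting off.} If $t_i(u_i)\le1/2$, let $y_i$ be given by Lemma~\ref{Lem:Prune} for $u_i$ and $\chi_i$, and set $v_i:=\sqrt{m_i}\,y_i$. Then
\[
\|\nabla v_i\|_2^2+\rho\,\|v_i-\one_{E_i}\|_2^2\le m_i\left(\|\nabla y_i\|_2^2+2\,\rho\,\|y_i-u_i\|_2^2+2\,\rho\,t_i(u_i)\right)\le\frac{33}\theta\,m_i\,Z_i(u_i)\,.
\]
If $t_i(u_i)>1/2$, the final bound holds with $v_i:=0$, and this index is left out of the family. The $v_i$ are nonnegative with disjoint supports, and $v=v_i$ on $E_i$, so $\|v-1\|_2^2\le\sum_i\|v_i-\one_{E_i}\|_2^2+\mu(B)$. Altogether,
\[
\|\nabla v\|_2^2+\rho\,\|v-1\|_2^2\le\Big(\frac{33\cdot565}\theta+256\Big)\,c\le2\cdot10^4\,\frac c\theta\le4\cdot10^4\,\frac{\rho\,\K^2}{(\rho-\lambda)^2}\,.
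\]
This is~\eqref{Disjoint}.\qed

\subsection{Measures with a small spectral gap}

A weak quantitative form of connectedness is enough to leave a single piece.

\begin{corollary}
Let $\varepsilon$ be the right-hand side of~\eqref{Disjoint}. Assume that $\mu$ satisfies a Poincar\'e inequality with constant $\Lambda>0$, and that $\varepsilon':=(2+4\,\rho/\Lambda)\,\varepsilon<1$. Then there is a nonnegative $w\in\mathrm H^1(\mu)$ such that $w^2\mu/\|w\|_2^2$ satisfies $\LSI(\lambda)$ and $\frac1\rho\,\|\nabla w\|_2^2+\|w-1\|_2^2\le\varepsilon'$.
\end{corollary}

\begin{proof}
At most one of the functions $v_i$ of Theorem~\ref{Thm:Disjoint} is positive on a set of measure larger than $1/2$. Call it $w$, with $w=0$ if there is none. The others satisfy $\|v_i\|_2^2\le2\Var_\mu(v_i)\le2\,\|\nabla v_i\|_2^2/\Lambda$. Hence $\|w-1\|_2^2\le2\,\|v-1\|_2^2+4\,\|\nabla v\|_2^2/\Lambda$. This gives the estimate, and $w\neq0$ because $\varepsilon'<1$.
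\end{proof}

\subsection{Closed manifolds}

Without a weight, the constant of the unit sphere $\mathbb S^d$ can be approached. This gives a version of Lichnerowicz' theorem under an $\mathrm L^2$ curvature bound in every dimension.

\begin{corollary}
Let $M$ be closed, of dimension $d\ge2$, let $\mu$ be its normalized volume, and let $\mathrm{ric}(x)$ be the lowest eigenvalue of $\Ric$ at $x$. For any $\lambda\in(0,d)$, the existence statements of Theorems~\ref{Thm:Main} and~\ref{Thm:Disjoint} hold with $\rho=d$ and with $\K_\rho^2$ replaced by
\[
\K_*^2:=20\,d\int(d-1-\mathrm{ric})_+^2\,d\mu\,.
\]
\end{corollary}

\begin{proof}
We use a classical computation, see for instance~\cite{BE,DEL}. Let $w$ be smooth and positive, let $q:=\log w^2$, and let $A$ and $Q$ be the trace-free parts of $\Hess w$ and $\nabla w\otimes\nabla w/w$. Bochner's formula and integrations by parts give
\begin{align*}
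\frac14\int w^2\,\big(\|\Hess q\|^2+\Ric(\nabla q,\nabla q)\big)\,d\mu&=\int\Big((\Delta w)^2+\Delta w\,\frac{|\nabla w|^2}w\Big)\,d\mu\,,\\
\int(\Delta w)^2\,d\mu&=\frac d{d-1}\int\big(\|A\|^2+\Ric(\nabla w,\nabla w)\big)\,d\mu\,,\\
\int\Delta w\,\frac{|\nabla w|^2}w\,d\mu&=\frac d{d+2}\int\Big(\frac{|\nabla w|^4}{w^2}-2\,A:Q\Big)\,d\mu\,.
\end{align*}
Since $\|Q\|^2=\frac{d-1}d\,|\nabla w|^4/w^2$, completing the square in $A$ bounds the first line from below by
\[
\frac d{d-1}\int\Ric(\nabla w,\nabla w)\,d\mu+\zeta\int\frac{|\nabla w|^4}{w^2}\,d\mu\,,\quad\zeta:=\frac{4\,d-1}{(d+2)^2}\,.
\]
Apply this to $w=w_i:=\sqrt{p_i}$ and sum over $i$. By the Cauchy--Schwarz inequality, $\sum_i|\nabla w_i|^4/w_i^2\ge e^2/16$. With $n:=(d-1-\mathrm{ric})_+$, every partition therefore satisfies
\[
\cD[p]\ge(d-\lambda)\,\cC[p]+\int\Big(\frac\zeta4\,e^2-\frac d{d-1}\,n\,e\Big)\,d\mu\ge(d-\lambda)\,\cC[p]-\frac14\,\K_*^2\,,
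\]
because $d^2/\big((d-1)^2\,\zeta\big)\le5\,d$. By~(i) and~(ii), the decomposition of Proposition~\ref{Prop:Sequence} has a cost at most $\K_*^2/(4\,(d-\lambda))$, and its components satisfy $\LSI(\lambda)$ by Section~\ref{Sec:End}. The proof of Theorem~\ref{Thm:Disjoint} uses the curvature only through this conclusion.
\end{proof}

\end{document}
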